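\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dt}[1]{|#1|_{\T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[A short proof of Cantor spectrum]{A short proof of Cantor spectrum for $C^2$ cosine-type quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Wang and Zhang: a $C^2$ potential with exactly two critical points, both nondegenerate, has Cantor spectrum at every Diophantine frequency once the coupling is large. The proof is an induction on Schur complements. The geometric information passed from one scale to the next is the convexity of one determinant and a count of negative eigenvalues.
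\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s.intro}

Let $\T=\R/\Z$. A potential $v:\T\to\R$, a coupling $\lambda>0$, an irrational frequency $\alpha$ and a phase $x\in\T$ determine the operator
\[
(H_{\alpha,\lambda,v,x}u)_n=u_{n+1}+u_{n-1}+\lambda v(x+n\alpha)u_n
\]
on $\ell^2(\Z)$. For continuous $v$ it is norm continuous in $x$, and replacing $x$ by $x+\alpha$ conjugates it by the shift. Its spectrum is therefore a compact set $\Sigma_{\alpha,\lambda,v}$ that does not depend on $x$.

\subsection{Main result and earlier work}

We make two standing assumptions.
\begin{itemize}
\item The function $v\in C^2(\T,\R)$ has exactly two critical points, and $v''\ne0$ at both.
\item There are $\tau>2$ and $\gamma>0$ such that $|\alpha-p/q|\ge\gamma|q|^{-\tau}$ for all integers $p$ and $q\neq0$.
\end{itemize}

\begin{thma}[Main Theorem; Wang--Zhang \cite{WZ}]
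There is $\lambda_0=\lambda_0(v,\gamma,\tau)$ such that $\Sigma_{\alpha,\lambda,v}$ is a Cantor set whenever $\lambda>\lambda_0$.
\end{thma}

For $v(x)=\cos2\pi x$, Avila--Jitomirskaya \cite{AJ} proved Cantor spectrum at all nonzero couplings and irrational frequencies. For analytic potentials with positive Lyapunov exponent, Goldstein--Schlag \cite{GS} proved it for almost every frequency. Recently Han--Schlag--Yang \cite{HSY} treated every Diophantine frequency in that regime, and Ge--Jitomirskaya--You \cite{GJY} treated an open class of analytic potentials at every irrational frequency. These arguments depend on analyticity.

The $C^2$ class above was first studied by Sinai \cite{Sinai}, and even potentials were treated by Fr\"ohlich--Spencer--Wittwer \cite{FSW}. Wang and Zhang deduced Theorem~A from the induction theorem of their earlier paper \cite{WZ0}, which follows the angle between approximate stable and unstable directions through three types of behavior. Ge--Wang--Xu \cite{GWX} developed this method to solve the dry version of the problem. A second proof of Theorem~A is in the memoir of Forman--VandenBoom \cite{FV}. It shows that the eigenvalues of finite boxes, as functions of the phase, inherit the shape of $v$ and stay uniformly separated. Cao--Shi--Zhang \cite{CSZ2} extended the analysis of these eigenvalue functions to $\Z^d$.

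\subsection{Idea of the proof}

The spectrum has no isolated points, for a standard reason. An isolated point would be an eigenvalue of finite multiplicity. But the translates of an eigenvector by integers $n_i\to\infty$ with $n_i\alpha\to0$ in $\T$ form a weakly null Weyl sequence, so the point would lie in the essential spectrum. Theorem~A is thus reduced to the following statement.

\begin{thmb}
For $\lambda>\lambda_0$, the set $\Sigma_{\alpha,\lambda,v}$ has empty interior.
\end{thmb}

A resonance between two sites looks like the matrix
\[
\begin{pmatrix}x-E&t\\ t&-x-E\end{pmatrix},
\]
where $t\ne0$ may be extremely small. The eigenvalues $-E\pm\sqrt{x^2+t^2}$ have second derivatives as large as $1/|t|$. Much of the work in \cite{FV} goes into controlling this behavior, and the same is true of its counterpart for angles in \cite{WZ0}. The determinant $E^2-x^2-t^2$, on the other hand, is uniformly smooth and uniformly concave in $x$. It also displays the gap $|E|<|t|$.

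Our induction therefore never diagonalizes. At each scale we eliminate most lattice sites. What remains is, up to a tiny error, a direct sum of copies $M(x+j\alpha,E)$ of one small matrix, and $\det M$ is small only near two phases $a$ and $b$. If they are very close, we keep $M$. Otherwise we choose $k$ with $a+k\alpha\approx b$ and replace $M$ by $M(x,E)\oplus M(x+k\alpha,E)$. We do this whether or not $k$ is small enough to count as a resonance. The new determinant is a product of two functions with nearly the same simple zero, so it is convex or concave by the product rule. The matrix may double in size at each step, but the scales grow much faster.

To open a gap we move $E$ until $a+k\alpha=b$ exactly. The next matrix is then tridiagonal with nonzero off-diagonal entries, and these play the part of $t$.

\subsection{Sources and further comments}

The principle that resonances open gaps is Sinai's \cite{Sinai}. Moving the energy until two critical phases lie on one orbit is the strategy of \cite{GS,WZ,FV}. Our lower bound for a cofactor in Lemma~\ref{l.gap} is a version of the eigenvalue separation in \cite[Lemma~4.1]{FSW}.

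Following determinants of Schur complements instead of eigenvalues is an idea of Bourgain \cite{B}, developed by Cao--Shi--Zhang \cite{CSZ1,CSZ3}. Those works are the closest to our induction, and they also merge resonant blocks. They concern analytic potentials and use the preparation theorem or Rouch\'e's theorem. What we add is that real convexity can replace complex analysis, that merging even without a resonance leaves a single kind of configuration, and that a count of negative eigenvalues retains the sign information needed for a gap.

No result from these papers is used below. We need only elementary operator theory, calculus and Dirichlet's approximation theorem. We do not reprove the other results of \cite{WZ0,WZ,FV}, such as positivity of the Lyapunov exponent, localization, or the statements about general cocycles.

\subsection{Structure of the paper}

Section~\ref{s.prelim} sets up and proves the induction. Section~\ref{s.proof} opens the gaps and proves Theorem~B.

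\section{Preliminaries and the induction theorem}\label{s.prelim}

Constants $C,c>0$ depend only on $v,\gamma,\tau$. We write $\dt{x}$ for the distance from $x$ to $0$ in $\T$, and $B(x,r)$ for the closed arc with center $x$ and radius $r$. Assume $\lambda\ge2$ and rescale:
\[
H=H(x,E)=\lambda^{-1}H_{\alpha,\lambda,v,x}-E,\qquad \Sigma=\lambda^{-1}\Sigma_{\alpha,\lambda,v}.
\]
All energies will lie in $W_0=[\min v-2,\max v+2]$, which contains the $1$-neighborhood of $\Sigma$. For an operator-valued $C^2$ function $X$ of $(x,E)$ put
\[
\|X\|_*=\sum_{i+j\le2}\frac{\|\partial_x^i\partial_E^jX\|}{i!\,j!},
\]
evaluated at the point under consideration. By the Leibniz rule, $\|XY\|_*\le\|X\|_*\|Y\|_*$. A direct sum of blocks with $\|\cdot\|_*\le t$ has $\|\cdot\|_*\le6t$. \emph{Sets of lattice sites are always held fixed when we differentiate.}

Call $R\subset\Z$ \emph{regular} at $(x,E)$ if the block $H_{R^cR^c}$ has a bounded inverse, where $R^c=\Z\setminus R$. The Schur complement
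\[
F_R=H_{RR}-H_{RR^c}(H_{R^cR^c})^{-1}H_{R^cR}
\]
is then a bounded real symmetric operator on $\ell^2(R)$, of class $C^2$ near $(x,E)$. In particular $F_\Z=H$. Up to a shift of indices, $F_R(x+j\alpha,E)=F_{R+j}(x,E)$.

\begin{lemma}\label{l.schur}
Let $R$ be regular at $(x,E)$.
\begin{enumerate}
\item[(a)] If $R'\subset R$ and the block of $F_R$ on $R\setminus R'$ is invertible, then $R'$ is regular, and $F_{R'}$ is the Schur complement of $F_R$ onto $R'$. In particular, if $F_R$ is invertible, then $E\notin\Sigma$.
\item[(b)] $\partial_EF_R\le-1$.
\item[(c)] For $m<n$ in $R$, the entry $F_R(m,n)$ vanishes unless $m,n$ are consecutive in $R$. If they are, then $|F_R(m,n)|\ge(c/\lambda)^{n-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is block Gaussian elimination, first of $R^c$ and then of $R\setminus R'$. For (b), note that $\partial_EF_R=-1-H_{RR^c}(H_{R^cR^c})^{-2}H_{R^cR}$. For (c), the operator $H_{R^cR^c}$ is a direct sum over the intervals that make up $R^c$, so only consecutive points are coupled. For those, Cramer's rule gives $|F_R(m,n)|=\lambda^{m-n}/|\det H_{\Lambda\Lambda}|$ with $\Lambda=\{m+1,\dots,n-1\}$, and $\|H\|\le C$.
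\end{proof}

The Diophantine condition says that $\dt{j\alpha}\ge\gamma|j|^{1-\tau}$ for $j\ne0$. It implies that, for $0<\rho<1$,
\begin{equation}\label{dense}
\text{every arc of radius $\rho$ contains some $k\alpha$ with } 0\le k\le\gamma^{-1}\rho^{-\tau}.
\end{equation}
Indeed, Dirichlet's theorem gives $1\le q\le1/\rho$ with $\dt{q\alpha}\le\rho$, and the points $mq\alpha$ with $0\le m\le1/\dt{q\alpha}\le\gamma^{-1}q^{\tau-1}$ are $\rho$-dense. The next lemma will choose the shift $k$.

\begin{lemma}\label{l.pair}
Let $K$ be large, $\delta=K^{-2\tau}$, and $d\in\T$. There are $r\in[\delta^4,\delta]$ and an integer $k$ with $|k|\le\gamma^{-1}\delta^{-4\tau}$ and $\dt{k\alpha-d}\le r$ such that:
\begin{enumerate}
\item[(a)] if $k\neq0$, then $\dt{d}>\delta$ and $r\le\delta^3$;
\item[(b)] if $j\ne0$ and $\dt{j\alpha}\le24r$, then $|j|$, $|j+k|$ and $|j-k|$ all exceed $K$.
\end{enumerate}
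If $d=k_0\alpha$ with $0<|k_0|\le K$, we may take $k=k_0$.
\end{lemma}

\begin{proof}
If $\dt d\le\delta$, take $k=0$ and $r=\delta$. Otherwise, if $\dt{k\alpha-d}\le\delta^3$ for some $|k|\le K$, take that $k$ and $r=\delta^3$. Since $\dt{j\alpha}>24\delta$ for $0<|j|\le2K$, we get (b) in both cases, and also the last assertion. In the remaining case take $r=\delta^4$ and obtain $k$ from \eqref{dense}. For $j$ as in (b) we have $|j|>2K$ and $\dt{(k\pm j)\alpha-d}\le25\delta^4\le\delta^3$, so $|k\pm j|>K$.
\end{proof}

We now describe what the induction preserves. Let $\nu(M)$ denote the number of negative eigenvalues of a symmetric matrix $M$, and put
\[
A=20\tau^2,\qquad \eta_N=\exp\bigl(-N^{1/(2A)}\bigr).
\]

\begin{defi}\label{d.model}
A \emph{model of size $N$} on a compact interval $W\subset W_0$ is a triple $(I,S,M)$. Here $I$ is a closed arc or $\T$, and $S\subset\Z$ is a nonempty set with $\#S\le\log N$ and $\diam S\le N$. The real symmetric $S\times S$ matrix $M(x,E)$ is $C^2$ near $I\times W$, and satisfies $\|M\|_*\le N$ and $\partial_EM\le-1$ on $I\times W$. With $D=\det M$, we require the following for every $E\in W$.
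\begin{itemize}
\item[(R)] For each $x\in\T$ let $Z=\{j\in\Z:x+j\alpha\in I\}$. The \emph{cells} $S+j$, $j\in Z$, are disjoint. Their union $R$ is regular at $(x,E)$, consecutive points of $R$ differ by at most $N$, and
\[
F_R(x,E)=\bigoplus_{j\in Z}M(x+j\alpha,E)+T,\qquad\|T\|_*\le\eta_N,
\]
where the $j$th block acts on $S+j$.
\item[(G)] There are \emph{critical phases} $a,b$, possibly equal, such that $B(a,1/N)$ and $B(b,1/N)$ lie in $I$ and:
\begin{itemize}
\item[(G1)] $|D(x,E)|\ge N^{-1}\dt{x-a}\dt{x-b}$ for $x\in I$, and if $a\ne b$, then $D(a,E)=D(b,E)=0$;
\item[(G2)] if $\dt{a-b}\le1/N$, then $|\partial_x^2D|\ge1/N$ on $B(a,1/N)\times W$;
\item[(G3)] the jumps of $x\mapsto\nu(M(x,E))$ across the points of the set $\{a,b\}$ add up to zero.
\end{itemize}
\end{itemize}
The model is \emph{convex} if $I\ne\T$ and $|\partial_x^2D|\ge2/N$ on $I\times W$.
\end{defi}

By (G1), $\nu(M(\cdot,E))$ is locally constant off $\{a,b\}$. So when $I\neq\T$, (G3) says that it takes the same value at both ends of $I$. Expanding the determinant gives
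\begin{equation}\label{det}
\|D\|_*\le(\#S)!\,N^{\#S}\le N^{2\log N}.
\end{equation}

From now on $N\ge N_0$, where $N_0$ is large and depends only on $v,\gamma,\tau$. We put $\lambda_0=2/\eta_{N_0}$ and assume $\lambda>\lambda_0$.

\begin{lemma}\label{l.start}
The triple $I=\T$, $S=\{0\}$, $M=v(x)-E$ is a model of size $N_0$ on $W_0$.
\end{lemma}

\begin{proof}
In (R) we have $R=\Z$ and $\|T\|_*=2/\lambda$. For $E\in v(\T)$, let $a$ and $b$ solve $v=E$ on the two closed arcs where $v$ is monotone. For other $E$, use the phases $a=b$ of the nearest extreme value. Then (G3) holds because $\T$ is a circle. Every closed arc joining $a$ to $b$ contains a critical point of $v$, which gives (G2).

It suffices to check (G1) for $E\in v(\T)$. If it failed for every $N_0$, we would find $(x_n,E_n,a_n,b_n)\to(x,E,a,b)$ with
\[
|v(x_n)-E_n|<n^{-1}\dt{x_n-a_n}\dt{x_n-b_n}.
\]
Then $v(x)=E$, so $x=a$, say. If $a\ne b$, then $v'(a)\ne0$, and the inequality contradicts the mean value theorem. If $a=b$, then $v''(a)\ne0$, and it contradicts the interpolation formula $v(x_n)-E_n=\frac12v''(\xi_n)(x_n-a_n)(x_n-b_n)$, in which $\xi_n\to a$.
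\end{proof}

\begin{theorem}[Induction Theorem]\label{t.step}
Let $(I,S,M)$ be a model of size $N$ on $W$, and put
\[
K=\exp\bigl((\log N)^3\bigr),\qquad\wt N=K^A.
\]
If $\wt W=[E_0-1/\wt N,E_0+1/\wt N]\subset W$, then there is a convex model $(\wt I,\wt S,\wt M)$ of size $\wt N$ on $\wt W$.

Suppose moreover that the critical phases at $E_0$ satisfy $b=a+k\alpha$ with $0<|k|\le K/2$. Then we can arrange that:
\begin{enumerate}
\item[(i)] $\wt I$ has center $a$ and radius less than $\min(\dt{a-b},1/N)$, and
\[
\|\wt M(x,E)-M(x,E)\oplus M(x+k\alpha,E)\|\le2\eta_N\quad\text{on }\wt I\times\wt W;
\]
\item[(ii)] $\wt M$ is tridiagonal, and the product of its superdiagonal entries has modulus at least $(c/\lambda)^{N+|k|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\eta=\eta_N$. For any fixed $C$ and large $N$ we have $N^{C\log N}\le K$ and $K^C\eta\le1$. We use these inequalities freely.

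\smallskip
\emph{Step 1: the new arc and the new cell.}
Let $a,b$ be the critical phases at $E_0$. Take $\delta,r,k$ from Lemma~\ref{l.pair} with $d=b-a$, and set
\[
P=\{0,k\},\quad \wt I=B(a,4r),\quad\wt S=S+P,\quad M^\oplus(x,E)=\bigoplus_{i\in P}M(x+i\alpha,E).
\]
If $k=0$, then $P$ has one element and $M^\oplus=M$. If $k\ne0$, then $S$ and $S+k$ are disjoint, by (R) at $x=a$. Clearly $\#\wt S\le\log\wt N$ and $\diam\wt S\le N+|k|\le\wt N$.

Suppose that $y\in I$ has distance at least $r$ from $a$ and $b$, and that $E\in\wt W$. Then
\begin{equation}\label{away}
|D(y,E)|\ge\frac{r^2}N-\frac K{\wt N}\ge\frac{r^2}{2N},\qquad\|M(y,E)^{-1}\|_*\le K^C.
\end{equation}
The first bound follows from (G1), \eqref{det} and $r\ge K^{-8\tau}$. The second follows from $\|M^{-1}\|\le N^{\#S}/|D|$ and $\partial(M^{-1})=-M^{-1}(\partial M)M^{-1}$.

\smallskip
\emph{Step 2: elimination.}
Fix $x\in\T$ and $E\in\wt W$, and let $Z,R,T$ be as in (R). Put $Y(\rho)=\{j:\dt{x+j\alpha-a}\le\rho\}$. Call $Y\subset\Z$ \emph{admissible for $x$} if $Y(4r)\subset Y\subset Y(12r)$. By Lemma~\ref{l.pair}(b),
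\begin{equation}\label{apart}
\text{the sets $\wt S+j$, $j\in Y(12r)$, are more than $K-N$ apart.}
\end{equation}

Let $Y$ be admissible. Since $13r<1/N$, we have $Y+P\subset Z$. If $j\in Z\setminus(Y+P)$, then neither $j$ nor $j-k$ lies in $Y(4r)$. Hence $x+j\alpha$ has distance at least $3r$ from $a$ and $b$, and \eqref{away} applies. Let $G_Y$ be the block diagonal operator on $\ell^2(R)$ that equals $M(x+j\alpha,E)^{-1}$ on $S+j$ for these $j$, and zero on the other cells. Then $\|G_Y\|_*\|T\|_*\le1/3$. By Lemma~\ref{l.schur}(a) and the Neumann series, $Y+\wt S$ is regular and
\begin{equation}\label{series}
F_{Y+\wt S}(x,E)=\bigoplus_{j\in Y}M^\oplus(x+j\alpha,E)+\sum_{p\ge0}\bigl[T(-G_YT)^p\bigr]_{Y+\wt S},
\end{equation}
where the bracket denotes the block on $Y+\wt S$. The sum over $p$ has $\|\cdot\|_*\le2\eta$. Split it into a \emph{head}, $p\le2\sqrt K$, and a \emph{tail}. The tail has $\|\cdot\|_*\le e^{-2\sqrt K}$.

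By Lemma~\ref{l.schur}(c) and $\diam S\le N$, the operators $T$ and $G_Y$ only connect sites at distance at most $N$. An entry of the head is thus a sum over paths of total length at most $(4\sqrt K+1)N<K-N$. Changing $Y$ changes $G_Y$ only on the sets $\wt S+j'$ for which $j'$ is added or removed. Hence \eqref{apart} shows that
\begin{equation}\label{local}
\begin{gathered}
\text{the head is block diagonal with respect to the sets $\wt S+j$, $j\in Y$,}\\
\text{and its block on $\wt S+j$ is the same for all admissible $Y\ni j$.}
\end{gathered}
\end{equation}
With the sets held fixed, \eqref{series} and \eqref{local} persist near $(x,E)$, so they may be differentiated.

\smallskip
\emph{Step 3: the new matrix and property \textup{(R)}.}
The set $Y_0=\{j:\dt{j\alpha}\le8r\}$ is admissible for every $x\in\wt I$. Define $\wt M(x,E)$ as the block of $F_{Y_0+\wt S}(x,E)$ on $\wt S$. It is $C^2$ near $\wt I\times\wt W$, and $\partial_E\wt M\le-1$ by Lemma~\ref{l.schur}(b). By \eqref{series},
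\begin{equation}\label{close}
\|\wt M-M^\oplus\|_*\le2\eta\quad\text{on }\wt I\times\wt W.
\end{equation}
In particular $\|\wt M\|_*\le\wt N$.

Now let $x\in\T$ be arbitrary and $\wt Z=\{j:x+j\alpha\in\wt I\}=Y(4r)$. For $j\in\wt Z$, the set $Y_0+j$ is admissible for $x$, and $\wt M(x+j\alpha,E)$ is the block of $F_{Y_0+j+\wt S}(x,E)$ on $\wt S+j$. Compare \eqref{series} for $Y=\wt Z$ and for $Y=Y_0+j$. By \eqref{local} everything cancels except the tails, so
\[
\Bigl\|F_{\wt Z+\wt S}(x,E)-\bigoplus_{j\in\wt Z}\wt M(x+j\alpha,E)\Bigr\|_*\le7e^{-2\sqrt K}\le e^{-\sqrt K}=\eta_{\wt N}.
\]
The new cells are disjoint by \eqref{apart}. By \eqref{dense}, consecutive points of their union differ by at most $\gamma^{-1}r^{-\tau}+1\le\wt N$. This proves (R).

\smallskip
\emph{Step 4: convexity.}
Let $\wt D=\det\wt M$ and $D^\oplus=\det M^\oplus$. These determinants have order at most $2\log N$, and their entries have $\|\cdot\|_*\le N+1$. Expanding them, we get from \eqref{close}
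\begin{equation}\label{closedet}
\|\wt D-D^\oplus\|_*\le K\eta.
\end{equation}

If $k=0$, then $\dt{a-b}\le r$, and (G2) gives $|\partial_x^2D^\oplus|\ge1/N$ on $\wt I\times\wt W$.

If $k\ne0$, then $\dt{a-b}>\delta$ and $r\le\delta^3$. By (G1), $D(\cdot,E_0)$ vanishes at $a$ and $b$ with slopes of modulus at least $\delta/N$. Since $\|D\|_*\le K$, both factors $f=D(x,E)$ and $g=D(x+k\alpha,E)$ of $D^\oplus$ have modulus at most $6Kr$ on $\wt I\times\wt W$. Their $x$-derivatives have modulus at least $\delta/N-11Kr\ge\delta/(2N)$ there. Using $\delta\le K^{-4}$, we get
\[
|\partial_x^2D^\oplus|\ge2|f_xg_x|-|f_{xx}g|-|fg_{xx}|\ge\frac{\delta^2}{2N^2}-24K^2\delta^3\ge\delta^3.
\]
In both cases \eqref{closedet} gives $|\partial_x^2\wt D|\ge2/\wt N$ on $\wt I\times\wt W$. This includes (G2).

\smallskip
\emph{Step 5: properties \textup{(G1)} and \textup{(G3)}.}
Let $O=\{x:2r\le\dt{x-a}\le4r\}$, the union of the two end pieces of $\wt I$. For $x\in O$ and $i\in P$, the point $x+i\alpha$ has distance at least $r$ from $a$ and $b$. So \eqref{away}, \eqref{close} and \eqref{closedet} give, on $O\times\wt W$,
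\[
|\wt D|\ge\frac{r^4}{4N^2}-K\eta\ge\frac1{\wt N},\qquad
\nu(\wt M(x,E))=\nu(M^\oplus(x,E))=\nu(M^\oplus(x,E_0)).
\]
As $x$ crosses $\wt I$, the points $x+i\alpha$, $i\in P$, together pass exactly once through each point of $\{a,b\}$. By (G3) for the old model, $\nu(\wt M)$ takes the same value on both pieces of $O$. This is (G3) for the new model. It also shows that $\wt D$ has one sign on $O$.

Fix $E\in\wt W$, and choose the sign in $h=\pm\wt D(\cdot,E)$ so that $h''\ge2/\wt N$. If $|h|\ge1/\wt N$ on all of $\wt I$, take $\wt a=\wt b=a$. Otherwise $h\ge1/\wt N$ on $O$, since the bound $h\le-1/\wt N$ on $O$ would extend to $\wt I$ by convexity. The minimum of $h$ is then attained in $B(a,2r)$. Let $\wt a,\wt b$ be the two zeros of $h$ if the minimum is negative, and let both be the minimum point if it is not. In every case $\wt a,\wt b\in B(a,2r)$ and $|h(x)|\ge|x-\wt a|\,|x-\wt b|/\wt N$ on $\wt I$. Since $1/\wt N\le2r$, this completes (G).

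\smallskip
Finally, suppose $b=a+k\alpha$ with $0<|k|\le K/2$. Lemma~\ref{l.pair} allows us to use this $k$, and (i) follows from $r\le\delta^3$ and \eqref{close}. Since $\diam\wt S\le N+|k|<K-N$, \eqref{apart} shows that consecutive points of $\wt S$ are consecutive in $Y_0+\wt S$. So (ii) follows from Lemma~\ref{l.schur}(c).
\end{proof}

\section{Proof of the Main Theorem}\label{s.proof}

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the matrix $M$ of a model of size $N$. By the min--max principle they are $N$-Lipschitz in $x$, and they decrease in $E$ at rate at least $1$. By (R) and Lemma~\ref{l.schur}(a), for $E\in W$,
\begin{equation}\label{test}
|\mu_i(x,E)|\ge2\eta_N\text{ for all $i$ and all $x\in I$}\quad\Longrightarrow\quad E\notin\Sigma.
\end{equation}

In the next two lemmas, $(I,S,M)$ is a convex model of size $N$ on the interval $W=[E_0-1/N,E_0+1/N]$, and $E_0\in\Sigma$. We identify $I$ with a real interval. The first lemma produces an exact resonance.

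\begin{lemma}\label{l.resonance}
There are an energy $E_1$ with $|E_1-E_0|\le1/(2N)$, an index $i$, an integer $0<k\le N^C$, and points $a<b$ in $I$ with $b=a+k\alpha$ in $\T$, such that the following holds. The eigenvalue $\mu_i(\cdot,E_1)$ vanishes exactly at $a$ and $b$ and changes sign at both, and no other eigenvalue of $M(\cdot,E_1)$ vanishes on $I$.
\end{lemma}

\begin{proof}
By \eqref{test}, $|\mu_i(x_0,E_0)|<2\eta_N$ for some $i$ and some $x_0\in I$. By (G1) and (G3), $\mu_i$ is nonzero and has the same sign at both ends of $I$. By continuity this sign does not depend on $E\in W$. Suppose that it is positive; if it is negative, argue in the same way to the left of $E_0$.

Let $E$ run from $E_-=E_0+1/(4N)$ to $E_+=E_0+1/(2N)$. Then $\mu_i(x_0,E)<0$, so $\mu_i(\cdot,E)$ has zeros $a(E)<x_0<b(E)$. Since $\partial_x^2D\ne0$, these are the only zeros of $D(\cdot,E)$, and they are simple. Hence they depend continuously on $E$, no other eigenvalue vanishes, and $\mu_i(\cdot,E)$ is negative exactly between them.

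At $a(E_-)$ and $b(E_-)$ we have $\mu_i(\cdot,E_+)\le-1/(4N)$. By the Lipschitz bound, each zero moves outward by at least $1/(4N^2)$ between $E_-$ and $E_+$. So the values of $b(E)-a(E)$ cover a subinterval of $(0,1)$ of length $1/(2N^2)$. Now apply \eqref{dense}.
\end{proof}

The second lemma turns the resonance into a gap.

\begin{lemma}\label{l.gap}
If $N$ is large enough, depending also on $\lambda$, then $W\not\subset\Sigma$.
\end{lemma}

\begin{proof}
Take $E_1,i,k,a,b$ from Lemma~\ref{l.resonance}. By (G1), $a$ and $b$ are the critical phases at $E_1$; in a convex model their order does not matter. Apply Theorem~\ref{t.step} at $E_1$, including (i) and (ii). Let $\wt\mu$ be the $2i$th eigenvalue of $\wt M$, and let $\sigma=(c/\lambda)^{N+k}\le1$ be the bound in (ii).

We first find an energy at which $\wt\mu$ just touches zero. The numbers $\mu_i(x,E_1)$ and $\mu_i(x+k\alpha,E_1)$ both vanish at $x=a$, and they have opposite signs at every other $x\in\wt I$. The eigenvalues of lower index are negative, and those of higher index are positive. So the $2i$th eigenvalue of $M(x,E_1)\oplus M(x+k\alpha,E_1)$ has minimum $0$ on $\wt I$. By (i), $|\min_x\wt\mu(x,E_1)|\le2\eta_N$. This minimum is continuous in $E$ and decreases at rate at least $1$. Hence there are $E_2$ and $x_2\in\wt I$ with
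\[
|E_2-E_1|\le2\eta_N\le\frac1{2\wt N},\qquad\wt\mu(x_2,E_2)=\min_{x\in\wt I}\wt\mu(x,E_2)=0.
\]
By (G1), $x_2$ is interior to $\wt I$.

Let $\Pi$ be the product of the other eigenvalues of $\wt M(x_2,E_2)$. Then $|\Pi|$ is the norm of the adjugate matrix. A corner entry of the adjugate of a tridiagonal matrix is, up to sign, the product of the superdiagonal entries. Thus $|\Pi|\ge\sigma$. In particular $\wt\mu$ is simple, hence differentiable, at $(x_2,E_2)$, and $\nabla\wt D=\Pi\,\nabla\wt\mu$ there. We conclude that
\[
\wt D=\partial_x\wt D=0\quad\text{and}\quad|\partial_E\wt D|\ge\sigma\qquad\text{at }(x_2,E_2).
\]

Put $L=\wt N^{2\log\wt N}$, so that $\|\wt D\|_*\le L$ by \eqref{det}. Choose the sign in $h=\pm\wt D$ so that $\partial_x^2h\ge2/L$. Let $E_3=E_2+t$, where $|t|=\sigma/(2L^3)$ and $t\,\partial_Eh(x_2,E_2)>0$. Then $E_3\in\wt W$, and
\[
h(x_2,E_3)\ge\sigma|t|-Lt^2,\qquad|\partial_xh(x_2,E_3)|\le L|t|.
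\]
By convexity, for every $x\in\wt I$,
\[
h(x,E_3)\ge\sigma|t|-Lt^2-L|t|\,|x-x_2|+\frac{|x-x_2|^2}L\ge\sigma|t|-L^3t^2=\frac{\sigma^2}{4L^3}.
\]
Since $\|\wt M\|\le\wt N$ and $\#\wt S\le\log\wt N$, every eigenvalue of $\wt M(x,E_3)$ has modulus at least $\sigma^2/(4L^4)$. This is at least $\lambda^{-N^C}$, because $k\le N^C$ and $\log L\le C(\log N)^6$. On the other hand $\eta_{\wt N}=e^{-\sqrt K}$, and $\sqrt K$ grows faster than any power of $N$. So for large $N$, \eqref{test} applied to the new model gives $E_3\notin\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Let $\lambda>\lambda_0$ and $E_0\in\Sigma$. Start with Lemma~\ref{l.start} and apply Theorem~\ref{t.step} repeatedly at $E_0$. This gives convex models of arbitrarily large size $N$ on $[E_0-1/N,E_0+1/N]$. By Lemma~\ref{l.gap}, these intervals are eventually not contained in $\Sigma$. Hence $E_0$ is not an interior point of $\Sigma$. This proves Theorem~B, and with it Theorem~A.
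\end{proof}

\end{document}
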